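# Pushing disks together: how long can the boundary get?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezdek and Connelly proved that the area of a union of disks cannot increase when the centers are brought closer together. The length of the boundary can increase, and they noted that for congruent disks no factor beyond the $\pi/2$ of Habicht and Kneser was known. We show that the factor is unbounded, and that for $N$ congruent disks its largest value has order exactly $\sqrt N/(\log N)^2$. In $\mathbb E^n$ we show that it is $N^{1/n}$, up to a factor of order $(\log N)^2$.

## 1. Introduction

Let $\mathbf p=(\mathbf p_1,\dots,\mathbf p_N)$ and $\mathbf q=(\mathbf q_1,\dots,\mathbf q_N)$ be configurations in $\mathbb E^n$, $n\ge2$, with repeated points allowed. As in [6], we call $\mathbf q$ an *expansion* of $\mathbf p$ when $|\mathbf p_i-\mathbf p_j|\le|\mathbf q_i-\mathbf q_j|$ for all $i,j$. Let $X(\mathbf p)$ be the union of the closed unit balls centered at the points $\mathbf p_i$. We write $A(\mathbf p)$ for its volume and $L(\mathbf p)$ for the $(n-1)$-dimensional volume of its boundary $\operatorname{Bdy}[X(\mathbf p)]$. In the plane these are an area and a length. Put

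$$\rho_n(N)=\sup\left\{\frac{L(\mathbf p)}{L(\mathbf q)}\;:\;\mathbf q\text{ is an expansion of }\mathbf p,\text{ each with }N\text{ points in }\mathbb E^n\right\}.$$

Poulsen [17] and Kneser [14] conjectured that $A(\mathbf p)\le A(\mathbf q)$, and Bezdek and Connelly [6] proved this for $n=2$. The corresponding inequality for $L$ is false. The discussion in Section 8 of [6] leaves open how badly it fails.

**Question 1.** *Is $\rho_2(N)$ bounded? If it is not, how fast does it grow?*

In [9] Bollobás proved that $L(\mathbf p)\le L(\mathbf q)$ in the plane when the centers can be moved continuously from $\mathbf p$ to $\mathbf q$ with no distance ever decreasing. In [6] this is extended to sufficiently regular motions in every dimension. Without such a motion, an example of Habicht and Kneser, described in [13] and [6], gives ratios arbitrarily close to $\pi/2$. This example is still the obstruction cited in recent work, such as [1] by Aishwarya and Li, and we know of no earlier improvement on it.

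We answer Question 1 up to a constant factor. For the lower bound we map a solid square onto a tree. For the upper bound we show that any map producing a long boundary must behave like a map onto a tree at a fixed proportion of all scales. The Brunn–Minkowski inequality then limits how much boundary it can produce.

The two main conjectures of the subject are not settled here. The Kneser–Poulsen conjecture is open for $n\ge3$. It was recently proved for $n+4$ balls by Wu and Peng [18], and for $n+5$ balls by Arman, Bondarenko, Prymak and Radchenko [3]. Alexander's conjecture [2] on the perimeter of an *intersection* of congruent disks is also open; see [7] and the survey [8].

A map is *nonexpansive* if it increases no distance. The letters $c$ and $C$ denote positive absolute constants, and $c_n$ and $C_n$ denote positive constants depending only on $n$. Their values may change from line to line.

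## 2. Mapping a square onto a tree

Let $\Gamma$ be the grid consisting of all points of $\mathbb E^2$ with at least one coordinate in $4\mathbb Z$. Its *vertices* are the points of $4\mathbb Z^2$. Put

$$s_k=8k\,2^k,\qquad k=0,1,2,\dots$$

The image of the following map is the familiar H-tree.

**Lemma 1.** *For each $k\ge0$ there is a nonexpansive map $F_k:[-s_k,s_k]^2\to\Gamma$ that sends the boundary of the square to $\mathbf 0$, and such that each of the $4^k$ distinct vertices*

$$\sum_{j=1}^k2^{j+1}\epsilon_j,\qquad \epsilon_j\in\{-1,1\}^2,$$

*is the image of a point with integer coordinates.*

*Proof.* Let $F_0(\mathbf 0)=\mathbf 0$, and suppose that $F_{k-1}$ has been defined. For $\epsilon\in\{-1,1\}^2$, let $S_\epsilon$ be the quarter of $[-s_k,s_k]^2$ with center $c_\epsilon=(s_k/2)\epsilon$. Let $d(x)$ be the distance from $x\in S_\epsilon$ to $\operatorname{Bdy}[S_\epsilon]$. Since $s_k/2=s_{k-1}+2^{k+2}$, the points with $d(x)\ge2^{k+2}$ form the square $c_\epsilon+[-s_{k-1},s_{k-1}]^2$.

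Let $\gamma_\epsilon:[0,2^{k+2}]\to\Gamma$ be the unit speed path from $\mathbf 0$ to the vertex $2^{k+1}\epsilon$ that runs first horizontally and then vertically. For $x\in S_\epsilon$ define

$$F_k(x)=\begin{cases}\gamma_\epsilon(d(x)),& d(x)\le2^{k+2},\\[2pt] 2^{k+1}\epsilon+F_{k-1}(x-c_\epsilon),& d(x)\ge 2^{k+2}.\end{cases}$$

The formulas agree where their domains meet, and each is nonexpansive on its domain. Every segment in the square is a finite union of subsegments, each lying in one of these domains. So $F_k$ is nonexpansive. The other assertions follow by induction, because $c_\epsilon$ has integer coordinates and $\Gamma$ is invariant under translation by a vertex. ∎

## 3. Main results

We begin with an elementary inequality. Discard repeated centers, and join each point of $\operatorname{Bdy}[X(\mathbf p)]$ to a center at distance $1$ from it. The resulting cones lie in different Voronoi cells, so they do not overlap. Hence

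$$L(\mathbf p)\le nA(\mathbf p).\tag{1}$$

In the plane, (1) and the theorem of Bezdek and Connelly give $L(\mathbf p)\le2A(\mathbf q)$. Our first theorem improves this by the square of a logarithm, and our second shows that no further improvement is possible.

**Theorem 1.** *Let $\mathbf q$ be an expansion of $\mathbf p$ in $\mathbb E^2$. Then*

$$L(\mathbf p)\le \frac{C\,A(\mathbf q)}{\log^2\bigl(2+A(\mathbf q)/L(\mathbf q)\bigr)}.\tag{2}$$

Sections 4 to 7 contain the proof.

**Theorem 2.** *Let $n\ge2$ and $k\ge1$. There are configurations $\mathbf p$ and $\mathbf q$ of $(2ns_k+1)^n$ points in $\mathbb E^n$ such that $\mathbf q$ is an expansion of $\mathbf p$ and*

$$L(\mathbf q)\le C_n s_k^{\,n-1},\qquad L(\mathbf p)\ge 4^k(2s_k)^{n-2}.\tag{3}$$

*Proof.* Let $\mathbf q$ consist of the points of $\frac1n\mathbb Z^n$ in the cube $[-s_k,s_k]^n$. Let $\mathbf p$ be obtained by applying $F_k$ to the first two coordinates and keeping the others. By Lemma 1, $\mathbf q$ is an expansion of $\mathbf p$.

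Each point of the cube is within $1/2$ of a point of $\mathbf q$, so the cube lies in the interior of $X(\mathbf q)$. Therefore only centers within distance $1$ of the boundary of the cube contribute to $L(\mathbf q)$. There are at most $C_ns_k^{n-1}$ of these, which gives the first inequality.

Put $e=(1,1)/\sqrt2$ and $e'=(1,-1)/\sqrt2$. For each of the $4^k$ vertices $v$ in Lemma 1, consider the box

$$\bigl\{(v+ue+te',\,z)\;:\;0\le u\le2\sqrt2,\ \ |t|\le\tfrac12,\ \ z\in[-s_k,s_k]^{n-2}\bigr\}.$$

Two distinct vertices differ by at least $2\sqrt2$ in the direction $e'$, or by at least $4\sqrt2$ in the direction $e$. So these boxes are disjoint.

The face $u=0$ of the box lies in $X(\mathbf p)$, since $\mathbf p$ contains a point $(v,z')$ with $|z-z'|\le1/2$. The face $u=2\sqrt2$ misses $X(\mathbf p)$, since $v+(2,2)+te'$ is at distance more than $1$ from $\Gamma$. Thus the part of $\operatorname{Bdy}[X(\mathbf p)]$ in the box projects onto the first face, whose volume is $(2s_k)^{n-2}$. Adding over $v$ gives the second inequality. ∎

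The following is the answer to Question 1.

**Corollary 1.** *For all $N\ge2$,*

$$c\,\frac{\sqrt N}{(\log N)^2}\le\rho_2(N)\le C\,\frac{\sqrt N}{(\log N)^2}.$$

*Proof.* In Theorem 2 the ratio $L(\mathbf p)/L(\mathbf q)$ is at least $c_n2^k/k$, while $N^{1/n}$ has order $k2^k$ and $\log N$ has order $k$. Consecutive values of $N$ in that theorem have bounded ratio. Also $\rho_n(N)\ge1$, and $\rho_n(N)$ is nondecreasing because points may be repeated. Hence

$$\rho_n(N)\ge c_n\frac{N^{1/n}}{(\log N)^2}\qquad\text{for all }N\ge2.\tag{4}$$

For the upper bound put $\kappa=A(\mathbf q)/L(\mathbf q)$ and $\phi(t)=t/\log^2(2+t)$. Theorem 1 says that $L(\mathbf p)/L(\mathbf q)\le C\phi(\kappa)$. By (1) and the isoperimetric inequality,

$$\tfrac12\le\kappa\le\sqrt{A(\mathbf q)/4\pi}\le\sqrt N.$$

The function $\phi$ is positive, continuous and eventually increasing. So $\phi(\kappa)\le C\phi(K)$ whenever $1/2\le\kappa\le K$. Take $K=\sqrt N$. ∎

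There is also a bound that does not involve the number of disks.

**Corollary 2.** *If $\mathbf q$ is an expansion of $\mathbf p$ in $\mathbb E^2$, then*

$$L(\mathbf p)\le C\left(\frac{L(\mathbf q)}{\log L(\mathbf q)}\right)^2.$$

*Apart from the constant, both this inequality and (2) are attained with $L(\mathbf q)$ and $A(\mathbf q)/L(\mathbf q)$ arbitrarily large.*

*Proof.* The isoperimetric inequality gives $L(\mathbf q)\ge2\pi$ and $\kappa\le L(\mathbf q)$, so we may take $K=L(\mathbf q)$ in the previous proof. In the planar examples of Theorem 2, $A(\mathbf q)$ has order $s_k^2$ and $L(\mathbf q)$ has order $s_k$, while $L(\mathbf p)\ge4^k\ge c\,s_k^2/\log^2s_k$. ∎

**Corollary 3.** *For all $n\ge2$ and $N\ge2$,*

$$c_n\frac{N^{1/n}}{(\log N)^2}\le\rho_n(N)\le C_nN^{1/n}.$$

*Proof.* The lower bound is (4). For the upper bound we use Kneser's estimate $A(\mathbf p)\le3^nA(\mathbf q)$ from [14]. To see it, choose a maximal disjoint family among the balls of $\mathbf p$. The corresponding balls of $\mathbf q$ are disjoint, and the chosen balls, tripled in radius, cover $X(\mathbf p)$. Now (1) and the isoperimetric inequality give

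$$L(\mathbf p)\le n3^nA(\mathbf q)\le C_nA(\mathbf q)^{1/n}L(\mathbf q)\le C_nN^{1/n}L(\mathbf q).\qquad∎$$

## 4. The boundary of a union of unit disks

From now on we work in the plane, and length means $1$-dimensional Hausdorff measure. For an integer $j\ge0$, a *cell of level $j$* is a half-open square

$$[a5^j,(a+1)5^j)\times[b5^j,(b+1)5^j),\qquad a,b\in\mathbb Z.$$

Cells of level $0$ are called *unit cells*.

The first lemma is a form of a standard fact about the points at a fixed distance from a planar set; compare Brown [10].

**Lemma 2.** *A subset of $\operatorname{Bdy}[X(\mathbf p)]$ of diameter $\delta\le1$ has length at most $20\delta$. In particular, each unit cell contains a length of at most $80$ of this boundary.*

*Proof.* For each point $y$ of the subset, choose a center $\mathbf p_i$ at distance $1$ from $y$, and put $\nu(y)=y-\mathbf p_i$. Any other boundary point $y'$ satisfies $|y'-\mathbf p_i|\ge1$, which says that

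$$\langle y-y',\nu(y)\rangle\le\tfrac12|y-y'|^2.$$

Every unit vector is within distance $2/5$ of one of eight equally spaced unit vectors. Divide the subset into eight classes accordingly. If $y$ and $y'$ are in the class of the vector $e$, then the last inequality, used in both orders, gives

$$|\langle y-y',e\rangle|\le\tfrac12|y-y'|^2+\tfrac25|y-y'|\le\tfrac9{10}|y-y'|.$$

So on this class, projection to the line perpendicular to $e$ multiplies each distance by at least $2/5$. Each class therefore has length at most $5\delta/2$. For the last assertion, cut the cell into four equal squares. ∎

Let $O$ be the union of the *open* unit disks centered at the points of $\mathbf q$, and let $Z=\operatorname{Bdy}[O]$. The set $Z$ contains $\operatorname{Bdy}[X(\mathbf q)]$, and each of its other points lies on two distinct circles. There are finitely many such points, so $Z$ has length $L(\mathbf q)$. The next lemma lets us disregard very small holes in $O$.

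**Lemma 3.** *Let $S$ be a closed square that contains one of the disks of $\mathbf q$. Suppose that $Z\cap S$ has length $\lambda<1/2$. Then $S\setminus O$ is a finite union of sets whose diameters have sum at most $\sqrt2\,\lambda$.*

*Proof.* Call the directions of the sides of $S$ horizontal and vertical. The projections of $Z\cap S$ to the sides have length less than $1/2$. So some horizontal segment running across $S$ meets the given open disk and misses $Z$. This segment lies in $O$. Likewise some vertical segment running across $S$ lies in $O$.

The set $S\setminus O$ is semialgebraic, so it has finitely many components. Let $F$ be one of them, and let $x\in F$. Move vertically from $x$ toward the horizontal segment, for as long as it is possible to stay outside $O$. The motion stops at a point of $F\cap Z$. Thus $F$ and $F\cap Z$ have the same projection to a horizontal side. That projection is an interval, and its length is at most the length of $F\cap Z$.

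The same holds for the vertical projection. So the diameter of $F$ is at most $\sqrt2$ times the length of $F\cap Z$. Now add over the components. ∎

## 5. An integral inequality

The next lemma says that many separate peaks of a nonexpansive function need a large area. It is related to the bounds on total persistence in [11]. The weight $\sqrt m$ is the critical weight for branched transport in the plane, where a logarithmic divergence is well known; see [5].

**Lemma 4.** *Let $f:\mathbb E^2\to\mathbb R$ be nonexpansive, let $D$ be a disk of radius $r$, and let $x_1,\dots,x_M$ be points of $D$, not necessarily distinct. For a set $V$, let $m(V)$ be the number of indices $i$ with $x_i\in V$. Put*

$$\sigma(h)=\sum_V\sqrt{m(V)},$$

*where $V$ runs over those components of $\{f>h\}$ that are contained in $D$. Then*

$$\int_{-\infty}^\infty\sigma(h)\,dh\le r\sqrt M.\tag{5}$$

*Proof.* Define

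$$\Phi(h)=\sum_V\sqrt{m(V)\operatorname{Area}[V\cap D]},$$

where now $V$ runs over all components of $\{f>h\}$. By the Cauchy–Schwarz inequality, $0\le\Phi(h)\le r\sqrt{\pi M}$. As $h$ decreases, the components grow and merge, so the same inequality shows that $\Phi$ is a nonincreasing function of $h$.

Consider the following statements, for all $i$ and $j$:

- $f(x_i)>h$;
- $x_i$ and $x_j$ lie in the same component of $\{f>h\}$;
- $x_i$ lies in a component of $\{f>h\}$ that is not contained in $D$.

Each of them, once true, remains true as $h$ decreases. So the real line, with finitely many points removed, splits into open intervals on each of which none of these statements changes. The function $\sigma$ is constant on each such interval.

Let $h'<h$ belong to one of the intervals. The components $V$ of $\{f>h\}$ with $m(V)>0$ correspond bijectively, by inclusion, to such components $V'$ of $\{f>h'\}$. We have $m(V')=m(V)$, and $V'\subset D$ whenever $V\subset D$. Because $f$ is nonexpansive, $V'$ contains the open $(h-h')$-neighborhood of $V$. For $V\subset D$ the Brunn–Minkowski inequality now gives

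$$\sqrt{\operatorname{Area}[V']}\ge\sqrt{\operatorname{Area}[V]}+\sqrt\pi\,(h-h').$$

It follows that $\Phi(h')-\Phi(h)\ge\sqrt\pi\,(h-h')\,\sigma(h)$. Adding over the intervals, and using the monotonicity of $\Phi$ and its bounds, we obtain (5). ∎

## 6. Points missed by a nonexpansive map

The following theorem is the main step toward Theorem 1.

**Theorem 3.** *Let $S$ be a closed square of side $R\ge2$, and let $T:S\to\mathbb E^2$ be nonexpansive. Let $H$ be a set with at most one point in each unit cell, and suppose that*

$$0<\operatorname{dist}(y,T(S))\le1\qquad\text{for all }y\in H.$$

*Then $H$ has at most $CR^2/(\log R)^2$ points.*

We first extend $T$ to the plane without changing its image. Take the center of $S$ as the origin of the domain, and put $a=R/\sqrt2$. Define

$$G(x)=\begin{cases}x,&|x|\le a,\\ (2a-|x|)\,x/|x|,&a\le|x|\le2a,\\ \mathbf 0,&|x|\ge2a.\end{cases}$$

This map is nonexpansive, and so is the nearest point projection $\pi_S$ onto $S$. Replace $T$ by $T\circ\pi_S\circ G$. The new map $T=(T_1,T_2)$ is nonexpansive on $\mathbb E^2$, agrees with the old one on $S$, and misses $H$. It takes the constant value $o=T(\mathbf 0)$ outside the open disk $D$ of radius $\sqrt2R$ about $\mathbf 0$. For each $y\in H$, fix a point $x_y\in S$ with $|T(x_y)-y|\le1$.

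A cell of level $j\ge1$ is the union of $25$ cells of level $j-1$, its *children*. Call the cell *full* if each child meets $H$. Say that the level $j$ is *good* for $y\in H$ if the cell of level $j$ containing $y$ is full and $y$ lies in its central child.

Few points can have few good levels. This is a discrete version of the dimension estimate for mean porous sets of Koskela and Rohde [15].

**Lemma 5.** *A cell of level $k$ contains at most $(24.9)^k$ points of $H$ for which at most $k/50$ of the levels $1,\dots,k$ are good.*

*Proof.* Let $g_k(y)$ be the number of good levels for $y$ among $1,\dots,k$. We claim that every cell $Q$ of level $k$ satisfies

$$\sum_{y\in H\cap Q}2^{-g_k(y)}\le(24.5)^k.$$

This holds for $k=0$. For the induction step, if $Q$ is not full, then at most $24$ children contribute. If $Q$ is full, then the contribution of the central child is halved. This proves the claim. The lemma follows because $2^{1/50}\cdot24.5<24.9$. ∎

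In each full cell $Q$, fix one point of $H$ in each of the four corner children. The interior $W_Q$ of the convex hull of these points is the *window* of $Q$. Its closure lies in $Q$.

Let $j\ge2$ be a good level for $y$, and suppose that the cell $Q$ of level $j$ containing $y$ does not contain $o$. We call $(y,j)$ a *good pair*, and we put $\ell_j=5^{j-1}$. The proof of the next lemma shows that $T(x_y)\in W_Q$, so we may define two sets:

- $U(y,j)$ is the component of $T^{-1}(W_Q)$ that contains $x_y$. It is an open subset of $D$.
- $E(y,j)$ is the unbounded component of the complement of $U(y,j)$. It contains the complement of $D$.

**Lemma 6.** *For each good pair $(y,j)$, one of the four functions $f\in\{T_1,-T_1,T_2,-T_2\}$ has the following property. For every $h$ with*

$$f(x_y)-\ell_j/2<h<f(x_y),\tag{6}$$

*the component of $\{f>h\}$ containing $x_y$ is disjoint from $E(y,j)$.*

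*Proof.* Write $\ell=\ell_j$, and translate the coordinates $(w_1,w_2)$ of the target so that $Q=[0,5\ell)^2$. A point of $(\ell,4\ell)^2$ has one of the four chosen points in each of its four open quadrants. Hence $(\ell,4\ell)^2\subset W_Q$. Since $y$ lies in the central child and $\ell\ge5$,

$$T(x_y)\in[3\ell/2,\,7\ell/2]^2\subset W_Q.$$

A segment joining chosen points in opposite corners passes through $[2\ell,3\ell]^2$, so it is not a side of $W_Q$. Each side therefore joins chosen points in adjacent corners, and so lies in one of the half-planes

$$w_1\le\ell,\qquad w_1\ge4\ell,\qquad w_2\le\ell,\qquad w_2\ge4\ell.\tag{7}$$

Write $U=U(y,j)$ and $E=E(y,j)$. Since $U$ is connected, so is the complement of $E$. Thus $E$ and the closure of its complement are two closed connected sets that cover the plane. By the unicoherence of the plane [16], their intersection $\operatorname{Bdy}[E]$ is connected.

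We have $\operatorname{Bdy}[E]\subset\operatorname{Bdy}[U]$, so $T$ maps $\operatorname{Bdy}[E]$ into $\operatorname{Bdy}[W_Q]$. The vertices of $W_Q$ belong to $H$, and $T$ misses them. Hence the connected set $T(\operatorname{Bdy}[E])$ lies in a single side of $W_Q$, and so in one of the half-planes (7). For the corresponding choice of $f$,

$$f\le f(x_y)-\ell/2\quad\text{on }\operatorname{Bdy}[E].$$

When (6) holds, the component of $\{f>h\}$ containing $x_y$ therefore misses $\operatorname{Bdy}[E]$. It is connected and contains the point $x_y\notin E$, so it misses $E$. ∎

Fix one such function $f$ for each good pair. When (6) holds and $V$ is the component of $\{f>h\}$ containing $x_y$, we say that $(y,j)$ *uses* the triple $(f,h,V)$. Note that then $V\subset D$.

**Lemma 7.** *For a fixed triple $(f,h,V)$ and a fixed level $j$, there are at most $\ell_j^2$ points $y$ such that $(y,j)$ uses this triple.*

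*Proof.* The central child of a cell of level $j$ contains at most $\ell_j^2$ points of $H$. So it is enough to show that any two such points $y$ and $y'$ lie in the same cell of level $j$.

Suppose they do not, and let $U,E$ and $U',E'$ be the sets attached to $(y,j)$ and $(y',j)$. The two windows have disjoint closures, so $U$ and $U'$ have disjoint closures as well.

The set $U'$ is a connected subset of the complement of $U$. It contains $x_{y'}$, which lies in $V$ and hence not in $E$. Therefore $U'\cap E=\emptyset$. By symmetry $U\cap E'=\emptyset$.

Now choose a point $z$ of $\overline U\cup\overline{U'}$ with the largest first coordinate. We may assume that $z\in\overline U$. A small disk about $z$, together with the horizontal ray from $z$ to the right, is an unbounded connected set that misses $U'$. So it lies in $E'$. But it meets $U$, which is a contradiction. ∎

*Proof of Theorem 3.* The set $H$ lies within distance $2R$ of $o$, so it has at most $25R^2$ points. We may therefore assume that $R\ge25^{100}$. Let $k\ge100$ be the largest integer with $25^k\le R$.

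We set aside two groups of points of $H$. The first consists of the points in the cell of level $k$ that contains $o$. There are at most $R$ of these.

The second consists of the points with at most $k/50$ good levels among $1,\dots,k$. The set $H$ meets at most $(4R/5^k+2)^2\le36R^2/25^k$ cells of level $k$. By Lemma 5, the second group has at most $36R^2(0.996)^k$ points.

Let $M$ be the number of remaining points $y$, and use the corresponding points $x_y$ to define $m(V)$ as in Lemma 4. Let $P$ be the number of good pairs $(y,j)$ in which $y$ is a remaining point and $2\le j\le k$. Then

$$P\ge M\left(\frac k{50}-1\right)\ge\frac{Mk}{100}.\tag{8}$$

Let $n_j(f,h,V)$ be the number of these pairs that have level $j$ and use $(f,h,V)$. By Lemma 7, it is at most $\min(m(V),\ell_j^2)$. Summing two geometric series, we get

$$\sum_j\frac{n_j(f,h,V)}{\ell_j}\le\sum_{\ell_j\le\sqrt{m(V)}}\ell_j\;+\sum_{\ell_j>\sqrt{m(V)}}\frac{m(V)}{\ell_j}\;\le\;\frac52\sqrt{m(V)}.$$

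A good pair of level $j$ uses exactly one triple for each $h$ in an interval of length $\ell_j/2$, and no other triples. Applying Lemma 4 to each of the four functions $f$, with $r=\sqrt2R$, we find

$$\frac P2=\sum_f\int_{-\infty}^{\infty}\sum_{V\subset D}\sum_j\frac{n_j(f,h,V)}{\ell_j}\,dh\;\le\;4\cdot\frac52\cdot\sqrt2\,R\sqrt M.$$

Together with (8), this gives $M\le8\cdot10^6R^2/k^2$. So the number of points of $H$ is at most

$$R+36R^2(0.996)^k+8\cdot10^6\,\frac{R^2}{k^2}.$$

Since $k\ge c\log R$, the theorem follows. ∎

After a change of scale, Theorem 3 becomes a statement about Lipschitz images in general.

**Corollary 4.** *Let $T:[0,1]^2\to\mathbb E^2$ be nonexpansive, and let $0<\varepsilon\le1/2$. Then the boundary of the image of $T$ can be covered by $C\varepsilon^{-2}/\log^2(1/\varepsilon)$ squares of side $\varepsilon$. As a bound for all such maps, this is best possible apart from the constant.*

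*Proof.* Enlarge the domain and the target by the factor $R=1/\varepsilon$. A unit cell that meets the boundary of the image equals or touches a unit cell containing a point whose distance from the image lies in $(0,1]$. So Theorem 3 gives the bound. The image of the map $F_k$ in Lemma 1 has no interior points and contains $4^k$ vertices of $\Gamma$, which shows that the bound is sharp. ∎

## 7. Proof of Theorem 1

Write $A=A(\mathbf q)$, $L=L(\mathbf q)$ and $\kappa=A/L$. Put $R=2+\kappa^{1/4}$.

Kirszbraun's theorem [12] states that a nonexpansive map from a subset of $\mathbb E^2$ to $\mathbb E^2$ extends to a nonexpansive map of the whole plane. So there is a nonexpansive map $T:\mathbb E^2\to\mathbb E^2$ with $T(\mathbf q_i)=\mathbf p_i$ for all $i$. It maps the open unit disk about $\mathbf q_i$ into the open unit disk about $\mathbf p_i$. With $O$ and $Z$ as in Section 4, it follows that

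$$T(O)\cap\operatorname{Bdy}[X(\mathbf p)]=\emptyset.\tag{9}$$

Tile the plane by half-open squares of side $R$, and consider only the tiles $\Delta$ that contain a point of $\mathbf q$. For each of them we define three objects:

- $S_\Delta$ is the concentric closed square of side $3R$;
- $\lambda_\Delta$ is the length of $Z\cap S_\Delta$;
- $Y_\Delta$ is the set of points of $\operatorname{Bdy}[X(\mathbf p)]$ at distance $1$ from some $\mathbf p_i$ with $\mathbf q_i\in\Delta$.

The sets $Y_\Delta$ cover $\operatorname{Bdy}[X(\mathbf p)]$. No point lies in more than $16$ of the squares $S_\Delta$, so $\sum\lambda_\Delta\le16L$.

First consider the tiles with $\lambda_\Delta\ge1/2$. There are at most $32L$ of them. Each $Y_\Delta$ lies in a disk of radius $2R$, so it meets at most $25R^2$ unit cells. By Lemma 2, these tiles contribute a total length of at most $CLR^2$.

Next consider a tile with $\lambda_\Delta<1/2$. Lemma 3 applies to $S_\Delta$. It shows in particular that $S_\Delta\cap O$ has area at least $9R^2-1\ge8R^2$. Hence there are at most $2A/R^2$ tiles of this kind. We split $Y_\Delta$ into two parts.

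By (9), the part $Y_\Delta\cap T(S_\Delta)$ is contained in $T(S_\Delta\setminus O)$. By Lemma 3, it is covered by finitely many sets whose diameters have sum at most $\sqrt2\lambda_\Delta<1$. By Lemma 2, its length is at most $29\lambda_\Delta$.

Every point of the other part, $Y_\Delta\setminus T(S_\Delta)$, has distance in $(0,1]$ from $T(S_\Delta)$. Choose one of its points in each unit cell that it meets. By Theorem 3, at most $CR^2/(\log R)^2$ points are chosen. By Lemma 2, this part has length at most $CR^2/(\log R)^2$.

Adding all the contributions, we obtain

$$L(\mathbf p)\le CLR^2+CL+\frac{CA}{(\log R)^2}.$$

By (1) we have $\kappa\ge1/2$. Thus

$$L\le LR^2=\frac{AR^2}{\kappa}\le\frac{CA}{\sqrt\kappa}\le\frac{CA}{\log^2(2+\kappa)}.$$

Finally, $R^4\ge2+\kappa$, so $\log R\ge\frac14\log(2+\kappa)$. This proves (2). ∎

## 8. Examples and comments

The example of Habicht and Kneser changes only the rim of a large region, replacing a nearly straight boundary by semicircles. The examples of Theorem 2 create new boundary throughout the interior. For large $k$, Bollobás's theorem [9] shows that they cannot be realized by a continuous expansion in the plane. Since $A(\mathbf p)$ has order $4^k$ and $A(\mathbf q)$ has order $k^24^k$, their boundary grows by an unbounded factor while almost all of their area is lost.

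Lemma 1 shows where the square of the logarithm comes from. Each generation of the tree needs its own collar in the domain. The collars add equal amounts to the normalized side length $s_k/2^k$, so the logarithm appears once in the side and twice in the area. Lemma 4 shows that this additivity of side lengths cannot be avoided. Logarithmic losses that accumulate over scales also occur, for a different problem about Lipschitz maps, in [4] by Berdnikov, Guth and Manin.

**Remark 1.** For $n\ge3$, Corollary 3 leaves a gap of $(\log N)^2$. Lemmas 4 and 5 have direct analogues in $\mathbb E^n$, but our proof of Lemma 6 does not extend. It uses the fact that finitely many points cut the boundary of a window into pieces, and this is special to the plane. We do not know whether the lower bound in Corollary 3 gives the true order in every dimension.
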